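# A Short Proof of the Semicircular Law for Symmetric Pseudo-Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soloveychik, Xiang and Tarokh attached an ensemble of symmetric circulant sign matrices to each binary $m$-sequence, and asserted that the spectra converge almost surely to Wigner's semicircular law. Chan recently showed that their argument is invalid and deduced the result from Katz's equidistribution theory for finite-field Mellin transforms. We give a short proof that quotes no equidistribution theorem. Averaging first over the shift of the sequence reduces the problem to a correlation between two eigenvalues. By Deligne's estimate for sums in one variable, it then suffices to check that a single monomial is not invariant.

**Index Terms.** Pseudo-random matrices, semicircular law, Golomb sequences, Kloosterman sums.

## I. Introduction

### A. Wigner's Law and Structured Matrices

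The scaled spectrum of a large symmetric matrix with independent random signs is close to the semicircular law [1]. Imposing a pattern on the entries may change the limit. For symmetric circulant matrices it becomes Gaussian [2].

Soloveychik, Xiang and Tarokh [3] found circulant sign matrices for which the semicircle reappears. These are built from a Golomb sequence of length $n=2^m-1$, and the only random choices are a cyclic shift and a global sign. The main theorem of that work [3, Corollary 2] states that the empirical spectra converge almost surely to the semicircular law.

### B. Earlier Proofs

The argument of [3] expands the moments over closed paths and appeals to weight distributions of algebraic-geometric codes. Chan [4] identified several errors in it. In particular, the paths whose steps cancel in pairs already produce the Gaussian moments, so the remaining paths cannot be negligible.

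Chan also gave the only correct proof known to us. He observed that the eigenvalues are twisted Kloosterman sums indexed by multiplicative characters. The semicircular distribution of these sums, as the character varies, is a theorem of Katz [5, Ch. 14]. It applies to every shift and carries the whole difficulty. Characters are not the points of an algebraic variety, and to average over them Katz develops a Tannakian theory of perverse sheaves under convolution.

### C. The Present Approach

The theorem of [3] needs no cancellation in a sum over characters. The random shift is a uniform element of $GF(2^m)^*$, which is an ordinary algebraic parameter. We expand the mean square of a spectral statistic over pairs of eigenvalues and sum over the shift first. All but $O(n)$ of the $n^2$ resulting sums are individually small, so the triangle inequality finishes the proof.

We quote the basic properties of the two-dimensional Kloosterman representation and Deligne's general bound for one-variable sums. Both are stated in Appendix A, along with the standard facts on ramification that they involve.

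Sections II–IV set up the matrices and compute their eigenvalues. Section V states the results, and Section VI compares them with earlier work. The proofs of the two propositions are in the Appendix.

## II. Notation

Throughout, $m\geqslant3$, $q=2^m$, $n=q-1$ and $F=GF(q)$. We write $\mathrm{tr}$ for the trace from $F$ to $GF(2)$ and put $\psi(x)=(-1)^{\mathrm{tr}(x)}$. The letters $\chi,\chi'$ denote characters of $F^*$, which form a cyclic group of order $n$. For a finite extension $E$ of $F$, the characters $\psi_E$ and $\chi_E$ are the compositions of $\psi$ and $\chi$ with the trace and the norm from $E$ to $F$, respectively.

The $r$-th spectral moment of a symmetric $n\times n$ matrix is $\beta_r(\mathbf A)=\frac1n\mathrm{Tr}(\mathbf A^r)$. Implied constants depend only on $r$.

## III. Golomb Sequences and Kloosterman Sums

### A. Golomb Sequences

Let $f(x)=\sum_j f_jx^j$ be a binary primitive polynomial of degree $m$. A root $\alpha$ of $f$ generates $F^*$. A *Golomb sequence* is a non-zero binary solution of the recurrence $\sum_j f_j\varphi(i+j)=0$. The $q$ sequences $i\mapsto\mathrm{tr}(b\alpha^i)$, $b\in F$, are distinct solutions, and hence are all the solutions. Thus
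$$
\varphi(i)=\mathrm{tr}(b_0\alpha^i)\quad\text{for some } b_0\in F^*. \tag{1}
$$

### B. Kloosterman Sums

For $c\in F^*$ define
$$
\kappa_\chi(c)=-\frac1{2\sqrt q}\sum_{x,y\in F,\ xy=c}\chi(x/y)\,\psi(x+y).
$$
Exchanging $x$ and $y$ shows that this number is real. The substitution $x=bu$, $y=b/u$ gives
$$
\kappa_\chi(b^2)=-\frac1{2\sqrt q}\sum_{u\in F^*}\chi^2(u)\,\psi(bu+b/u). \tag{2}
$$

## IV. The Construction

Given a Golomb sequence $\varphi$ and a shift $a\in\{0,\dots,n-1\}$, let
$$
\mathbf A_n(a)=\Big\{\frac1{2\sqrt n}(-1)^{\varphi(i-j+a)+\varphi(j-i+a)}\Big\}_{i,j=0}^{n-1}.
$$

**Definition 1** ([3]). The ensemble $\mathcal A_n$ consists of the matrices $\pm\mathbf A_n(a)$, with the sign and the shift chosen uniformly.

**Lemma 1** (cf. [4]). *The eigenvalues of $\pm\mathbf A_n(a)$ are the $n$ numbers $\mp\sqrt{q/n}\,\kappa_\chi(c)$, one for each $\chi$, where $c=(b_0\alpha^a)^2$. If $a$ is uniform, then $c$ is uniform on $F^*$.*

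*Proof.* Put $b=b_0\alpha^a$. By (1), the $(i,j)$ entry of $\mathbf A_n(a)$ is $\psi(bu+b/u)/(2\sqrt n)$ with $u=\alpha^{j-i}$. By (2), the vector $\{\chi^2(\alpha^j)\}_j$ is therefore an eigenvector with eigenvalue $-\sqrt{q/n}\,\kappa_\chi(b^2)$. Since $n$ is odd, squaring permutes both the characters and $F^*$. Hence these vectors form a basis, and $c$ is uniform. ∎

## V. The Spectra of the Pseudo-random Matrices

### A. The Semicircular Law

The semicircular law $F_{sc}$ has density $\frac2\pi\sqrt{1-x^2}$ on $[-1,1]$. We denote its moments by $\beta_r$. The Chebyshev polynomial $U_r$ of degree $r$ is defined by
$$
U_r(\cos\theta)=\sum_{k=0}^re^{\mathrm i(r-2k)\theta}=\frac{\sin(r+1)\theta}{\sin\theta}. \tag{3}
$$
Thus $U_0=1$, and $|U_r|\leqslant r+1$ on $[-1,1]$. For $r\geqslant1$,
$$
\int U_r\,dF_{sc}=\frac2\pi\int_0^\pi\sin((r+1)\theta)\sin\theta\,d\theta=0 .
$$
Consequently, there are constants $d_{rk}$ such that
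$$
x^r=\beta_r+\sum_{k=1}^rd_{rk}U_k(x). \tag{4}
$$

### B. Spectrum of the Construction

**Definition 2.** A pair $(\chi,\chi')$ is *$r$-resonant* if $\chi^i\chi'^{\,j}=1$ for some integers $i,j$, not both zero, with $|i|,|j|\leqslant r$.

**Proposition 1.** *If $r\geqslant1$ and $(\chi,\chi')$ is not $r$-resonant, then*
$$
\Big|\sum_{c\in F^*}U_r(\kappa_\chi(c))\,U_r(\kappa_{\chi'}(c))\Big|\leqslant\frac{(r+1)^2}{2}\sqrt q .
$$

*Proof.* See Appendix C. ∎

**Proposition 2.** *For fixed $r\geqslant1$ and $\mathbf A_n$ drawn from $\mathcal A_n$,*
$$
\mathbb E\big[(\beta_r(\mathbf A_n)-\beta_r)^2\big]=O(n^{-1/2}).
$$

*Proof.* See Appendix C. ∎

The main theorem of [3] follows.

**Corollary 1.** *For each $m$, take any Golomb sequence of length $n=2^m-1$ and draw $\mathbf A_n$ from the corresponding ensemble. The draws for different $m$ may be dependent. Almost surely, the empirical spectral distribution of $\mathbf A_n$ converges weakly to the semicircular law.*

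*Proof.* The series $\sum_m(2^m-1)^{-1/2}$ converges. By Proposition 2, the sum $\sum_m(\beta_r(\mathbf A_n)-\beta_r)^2$ has finite expectation, so it is almost surely finite. Thus, with probability one, $\beta_r(\mathbf A_n)\to\beta_r$ for all $r$ simultaneously. Since $F_{sc}$ has compact support, convergence of the moments implies weak convergence. ∎

### C. Relation to the Marchenko-Pastur Law

We also recover [3, Corollary 3].

**Corollary 2.** *Almost surely, the empirical spectral distribution of $4\mathbf A_n^2$ tends weakly to the Marchenko-Pastur law of aspect ratio one.*

*Proof.* That law has density $\frac1{2\pi}\sqrt{(4-y)/y}$ on $(0,4]$. It is the image of $F_{sc}$ under the continuous map $x\mapsto4x^2$. ∎

## VI. Comparison with Related Results

### A. The Tools

The proof through [4] and [5] rests on Deligne's theorem [6], as does ours. In addition, it needs a convolution category of perverse sheaves, a fibre functor on that category, an equidistribution theorem for the resulting Tannakian group, and the identification of that group with $SL(2)$. Here those steps are replaced by the three short lemmas of Appendix B and a count of resonant pairs.

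Applying Deligne's bound to symmetric powers is the standard route to vertical Sato–Tate laws [6, Sec. 3.5], [7, Ch. 13]. Correlations like the one in Proposition 1 are usually treated by determining the monodromy groups and applying the Goursat–Kolchin–Ribet criterion [9]. Discarding the resonant pairs makes both steps unnecessary, because only one candidate invariant is left. Lemma 4 is the classical computation of the $L$-function of a Kloosterman sum. Lemma 5 adapts the usual irreducibility argument from the integrality of Swan conductors [7, Ch. 1].

Some input from the Riemann hypothesis over finite fields is to be expected in a proof by moments. For even $r$, every eigenvalue $\lambda$ of every matrix in the ensemble satisfies $\lambda^r\leqslant n^2\,\mathbb E[\beta_r(\mathbf A_n)]$. Mere boundedness of the expected moments therefore gives Weil's bound for these sums up to a factor $O_\varepsilon(n^\varepsilon)$.

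### B. The Statements

Corollary 1 is the full limit theorem of [3]. Convergence along every choice of shifts is a stronger statement, suggested in [3, Remark 1] and obtained in [4]. We do not reprove it.

Our Proposition 2 replaces two intermediate estimates claimed in [3]. One is a variance of order $n^{-2}$, which is false, since $\beta_1(\mathbf A_n)=\pm1/(2\sqrt n)$ has variance $1/(4n)$ [4]. The other is an error $O(1/n)$ in the expected moments. The limit theorem does not need that rate, and we do not claim it.

## VII. Conclusions

The random shift in the ensemble of [3] turns an equidistribution problem over characters into an estimate for sums in one field variable. The estimate follows from the behavior of the Kloosterman representation at two points. At zero, it forces any invariant polynomial to be a monomial. At infinity, it excludes that monomial.

## Appendix

### A. Quoted Results on Galois Representations

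We use the standard setting of [7, Chs. 1–2]. An introduction is given in [10, Secs. 3–4].

Let $G$ be the Galois group of the maximal separable extension of $F(z)$ unramified outside $0$ and $\infty$. Let $G^0$ be the subgroup fixing $\overline F$. It contains the inertia groups $I_0$ and $I_\infty$. The action on $z^{1/n}$ gives a surjection $I_0\to F^*$.

For a finite extension $E/F$, each $c\in E^*$ defines a geometric Frobenius class $\mathrm{Fr}_{E,c}$ in $G$. For $c\in F^*$ we write $\mathrm{Fr}_c=\mathrm{Fr}_{F,c}$, and then $\mathrm{Fr}_{E,c}=\mathrm{Fr}_c^{[E:F]}$.

Representations are continuous and finite-dimensional over $\overline{\mathbb Q}_3$, which we identify with $\mathbb C$ as a field. We call a representation of $G$ *pure* if all its Frobenius eigenvalues have modulus one.

A $d$-dimensional representation of $I_\infty$ has $d$ non-negative rational *breaks*, with the following properties [7, Ch. 1].

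- **[B1]** The breaks of a subrepresentation are among those of the whole representation. An upper bound on the breaks is preserved by duals and tensor products, and hence by symmetric powers.
- **[B2]** The sum of the breaks, called the Swan conductor $\mathrm{Sw}$, is an integer (the Hasse–Arf theorem).
- **[B3]** A character with break $0$ is tame. In characteristic two, a tame character cannot have order two.

**Lemma 2** ([7, Theorems 4.1.1 and 7.4.1]; also [8, Theorem 8.4.2]). *For every $\chi$ there is a pure two-dimensional representation $V_\chi$ of $G$ with the following properties.*

- **[K1]** *For every finite $E/F$ and $c\in E^*$,*
$$
\mathrm{Tr}(\mathrm{Fr}_{E,c}\mid V_\chi)=-|E|^{-1/2}\sum_{x,y\in E,\ xy=c}\chi_E(x/y)\,\psi_E(x+y).
$$
- **[K2]** *If $\chi^2\neq1$, then $I_0$ acts through $F^*$ as $\chi\oplus\chi^{-1}$.*
- **[K3]** *Both breaks at $\infty$ equal $1/2$.*

This is the Kloosterman sheaf with characters $\chi,\chi^{-1}$, normalized to weight zero.

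**Lemma 3** (Deligne's bound). *Let $W$ be a pure representation of $G$ that is tame at $0$ and has no non-zero $G^0$-invariant linear functional. Then*
$$
\Big|\sum_{c\in F^*}\mathrm{Tr}(\mathrm{Fr}_c\mid W)\Big|\leqslant\mathrm{Sw}(W)\sqrt q .
$$

This is [6, Théorème 3.3.1] combined with the trace and Euler–Poincaré formulas [7, Sec. 2.3]. Under the hypotheses, $H^0_c=H^2_c=0$, the space $H^1_c$ has dimension $\mathrm{Sw}(W)$, and its Frobenius eigenvalues have modulus at most $\sqrt q$.

### B. Auxiliary Results

**Lemma 4.** *For $c\in F^*$, the eigenvalues of $\mathrm{Fr}_c$ on $V_\chi$ are $e^{\pm\mathrm i\theta}$, where $\theta$ is real and $\cos\theta=\kappa_\chi(c)$. In particular, $|\kappa_\chi(c)|\leqslant1$ and*
$$
\mathrm{Tr}(\mathrm{Fr}_c\mid\mathrm{Sym}^rV_\chi)=U_r(\kappa_\chi(c)).
$$

*Proof.* Let $M$ be the matrix of $\mathrm{Fr}_c$. Its trace is $2\kappa_\chi(c)$, so by purity and (3) it suffices to show that $\det M=1$.

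Write $c=b^2$ and $h(s,p)=\chi^2(p)\,\psi\big(bs(1+1/p)\big)$. Apply [K1] over $F$ and over $E=GF(q^2)$, with the substitution used in (2). This gives
$$
2q\det M=q(\mathrm{Tr}\,M)^2-q\,\mathrm{Tr}(M^2)=\sum_{u,v\in F^*}h(u+v,uv)+\sum_{u\in E^*}h(u+u^q,u^{q+1}).
$$
Each $(s,p)\in F\times F^*$ occurs exactly twice on the right. Indeed, it occurs twice in the first sum if $T^2+sT+p$ has distinct roots in $F$, twice in the second if this polynomial is irreducible, and once in each if it has a double root.

The sum of $h(s,p)$ over $s$ is $q$ for $p=1$ and zero otherwise. Hence $2q\det M=2q$. ∎

**Lemma 5.** *No union of two distinct one-dimensional subspaces of $V_\chi$ is stable under $I_\infty$.*

*Proof.* Suppose such a union is stable. Let $D$ act as $1$ on one line and as $-1$ on the other. For $g\in I_\infty$ we have $gDg^{-1}=\epsilon(g)D$, where $\epsilon(g)=-1$ if $g$ exchanges the lines and $\epsilon(g)=1$ otherwise.

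The character $\epsilon$ is thus a subrepresentation of $V_\chi\otimes V_\chi^*$. Its break is at most $1/2$ by [K3] and [B1], and hence is $0$ by [B2]. By [B3], $\epsilon$ is trivial. Each line is therefore a one-dimensional subrepresentation for $I_\infty$. Its break is $1/2$, which contradicts [B2]. ∎

**Lemma 6.** *If $r\geqslant1$ and $(\chi,\chi')$ is not $r$-resonant, then $\mathrm{Sym}^rV_\chi\otimes\mathrm{Sym}^rV_{\chi'}$ has no non-zero $G^0$-invariant linear functional.*

*Proof.* Such a functional is the same as a non-zero $G^0$-invariant polynomial $P(v,v')$ on $V_\chi\times V_{\chi'}$, homogeneous of degree $r$ in each argument.

Both characters are non-trivial and have odd order, so [K2] applies. Choose coordinates $(X,Y)$ on $V_\chi$ and $(X',Y')$ on $V_{\chi'}$ that diagonalize $I_0$. Then $I_0$ multiplies the monomial $X^iY^{r-i}X'^{\,j}Y'^{\,r-j}$ by the character $\chi^{2i-r}\chi'^{\,2j-r}$. By non-resonance, this character is trivial only when $i=j=r/2$. Hence $r$ is even and $P$ is a non-zero multiple of
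$$
(XYX'Y')^{r/2}.
$$
The set $\{v:P(v,\cdot)\equiv0\}$ is then the union of the two coordinate axes of $V_\chi$. Since $P$ is invariant, this set is stable under $G^0\supset I_\infty$, contrary to Lemma 5. ∎

### C. Proofs of the Main Results

*Proof of Proposition 1.* Let $W=\mathrm{Sym}^rV_\chi\otimes\mathrm{Sym}^rV_{\chi'}$. By Lemma 4, the sum to be bounded is $\sum_c\mathrm{Tr}(\mathrm{Fr}_c\mid W)$. The representation $W$ is pure, and it is tame at $0$ by [K2]. It has dimension $(r+1)^2$, and its breaks are at most $1/2$ by [K3] and [B1]. Thus $\mathrm{Sw}(W)\leqslant(r+1)^2/2$. Lemma 6 supplies the remaining hypothesis of Lemma 3, which gives the bound. ∎

*Proof of Proposition 2.* For $k\geqslant1$ put
$$
\Delta_k(c)=\frac1n\sum_\chi U_k(\kappa_\chi(c)).
$$
With $c$ uniform on $F^*$,
$$
\mathbb E[\Delta_k^2]=\frac1{n^3}\sum_{\chi,\chi'}\ \sum_{c\in F^*}U_k(\kappa_\chi(c))\,U_k(\kappa_{\chi'}(c)).
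$$
Up to sign, there are $2k(k+1)$ exponent pairs $(i,j)$ in the definition of $k$-resonance. Each equation $\chi^i\chi'^{\,j}=1$ has at most $kn$ solutions: if, say, $j\neq0$, then each $\chi$ admits at most $|j|$ choices of $\chi'$. So at most $2k^2(k+1)n$ pairs are $k$-resonant.

For a resonant pair, the inner sum has modulus at most $(k+1)^2n$, because $|\kappa_\chi|,|\kappa_{\chi'}|\leqslant1$. For all other pairs, Proposition 1 applies. Therefore
$$
\mathbb E[\Delta_k^2]\leqslant\frac{2k^2(k+1)^3}{n}+\frac{(k+1)^2\sqrt q}{2n}\leqslant\frac{2(k+1)^5}{\sqrt n}. \tag{5}
$$
By Lemma 1 and (4),
$$
\beta_r(\pm\mathbf A_n(a))=\big(\mp\sqrt{q/n}\,\big)^r\Big(\beta_r+\sum_{k=1}^rd_{rk}\Delta_k(c)\Big).
$$
Since $q/n=1+1/n$ and $\beta_r=0$ for odd $r$, it follows that
$$
|\beta_r(\mathbf A_n)-\beta_r|=O\Big(\frac1n+\sum_{k=1}^r|\Delta_k(c)|\Big).
$$
Squaring, taking expectations and using (5) proves the proposition. ∎

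## References

[1] E. P. Wigner, "Characteristic vectors of bordered matrices with infinite dimensions," *Ann. of Math.*, vol. 62, pp. 548–564, 1955.

[2] A. Bose and J. Mitra, "Limiting spectral distribution of a special circulant," *Statist. Probab. Lett.*, vol. 60, pp. 111–120, 2002.

[3] I. Soloveychik, Y. Xiang and V. Tarokh, "Symmetric pseudo-random matrices," *IEEE Trans. Inform. Theory*, vol. 64, pp. 3179–3196, 2018; arXiv:1702.04086.

[4] C. H. Chan, "Comments on: 'Symmetric Pseudo-Random Matrices'," arXiv:2609.30689, 2026.

[5] N. M. Katz, *Convolution and Equidistribution: Sato–Tate Theorems for Finite-Field Mellin Transforms*, Ann. of Math. Studies 180. Princeton University Press, 2012.

[6] P. Deligne, "La conjecture de Weil. II," *Publ. Math. IHÉS*, vol. 52, pp. 137–252, 1980.

[7] N. M. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups*, Ann. of Math. Studies 116. Princeton University Press, 1988.

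[8] N. M. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Studies 124. Princeton University Press, 1990.

[9] É. Fouvry, E. Kowalski and Ph. Michel, "A study in sums of products," *Phil. Trans. R. Soc. A*, vol. 373, 20140309, 2015.

[10] É. Fouvry, E. Kowalski, Ph. Michel and W. Sawin, "Lectures on applied $\ell$-adic cohomology," arXiv:1712.03173.
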